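\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\round}{round}

\title{Parallel addition in algebraic bases\\ by a single rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta$ be an algebraic number with $|\beta|>1$. Frougny, Pelantov\'a
and Svobodov\'a proved that $\beta$ is a root of an integer polynomial with a
dominant coefficient exactly when none of its conjugates has modulus $1$, and
that addition in base $\beta$ can then be done in parallel in constant time.
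We give a short proof. The polynomial comes from inverting
$\beta^n+\beta^{-n}$ in $\Q(\beta)$, and each carry is obtained by rounding a
fixed linear combination of nearby digits. The proof also gives smaller
alphabets: a symmetric alphabet suffices as soon as its cardinality reaches
the sum of the moduli of the coefficients of the minimal polynomial of
$\beta$. For the Golden Mean we obtain, without case analysis, a $9$-local
addition on $\{-1,0,1\}$ in place of the original $21$-local one.
\end{abstract}

\section{Introduction}

Fix a complex base $\beta$ with $|\beta|>1$ and an alphabet of signed digits
$\A_a=\{-a,\ldots,a\}$, where $a\ge1$ is an integer. The numbers to be added
are the elements of
$$
{\rm Fin}_{\A_a}(\beta)=\Bigl\{\,\sum_{i\in\Z}x_i\beta^i \ \Big|\
x_i\in\A_a,\ x_i=0\text{ for all but finitely many }i\Bigr\}.
$$
Digitwise addition produces digits in $\A_{2a}$. A parallel algorithm has to
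bring them back into $\A_a$ while reading, for each position, only a window
of fixed length. For integer bases such algorithms go back to
Avizienis~\cite{Avizienis} and to Chow and Robertson~\cite{CR}.

General algebraic bases were treated by Frougny, Pelantov\'a and
Svobodov\'a~\cite{FPS}. Their tool is an integer Laurent polynomial vanishing
at $\beta$ whose constant term $B$ is large compared with the sum $M$ of the
moduli of its other coefficients. The base is called WRZ if one can have
$B>M$, and SRZ if one can have $B>2M$. Their main result has two parts.
\begin{itemize}
\item[(A)] An algebraic base is SRZ, or equivalently WRZ, precisely when no
conjugate of it lies on the unit circle. The ratio $B/M$ can then be made
arbitrarily large.
\item[(B)] Such a base allows parallel addition on $\A_a$. One may take
$a=a_{\rm I}$ if $B>2M$, and $a=a_{\rm II}$ if $B>M$, where
\begin{equation}\label{old}
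a_{\rm I}=\bigl\lceil\tfrac{B-1}{2}\bigr\rceil
 +\bigl\lceil\tfrac{B-1}{2(B-2M)}\bigr\rceil M,
\qquad
a_{\rm II}=\bigl\lceil\tfrac{B-1}{2}\bigr\rceil+M .
\end{equation}
\end{itemize}
The two values come from two algorithms. A third one, made of two digit
eliminations verified case by case, reaches the alphabet $\{-1,0,1\}$ for the
Golden Mean. It was shown later that a conjugate on the unit circle rules out
parallel addition altogether~\cite{FHPS}.

Part (A) is proved in \cite{FPS} by means of the polynomial
$\prod_j(X-\beta_j^n)$, where the $\beta_j$ are the conjugates of $\beta$.
One shows that it is rational, orders the conjugates by modulus, and compares
the growth of the elementary symmetric functions. The same polynomial is used
by Dubickas~\cite{Dubickas} and by Akiyama and Za\"{\i}mi~\cite{AZ}. The
shortest earlier argument known to us is due to Hanfeng Li, see
\cite{GSV,LS}, and applies to arbitrary group rings. In the present setting
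it expands the reciprocal of the minimal polynomial into an absolutely
convergent series on the unit circle, truncates the series, and approximates
the remaining coefficients by rationals. Our proof of (A) consists of one
exact division in the field $\Q(\beta)$. It needs no symmetric functions,
series or rational approximation, and it treats large and small conjugates
alike.

The main simplification concerns the algorithms. In \cite{FPS} the polynomial
with a dominant coefficient both selects the carries and rewrites the digits.
We separate these two tasks. The digits are rewritten with a polynomial $F$
vanishing at $\beta$, which may be the minimal polynomial, and the carries
are found by rounding an approximate quotient by $F$. Correctness then follows
from the single identity~\eqref{key}, with no bound on the carries, no inner
alphabet and no iteration. This identity yields the alphabets of all three
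algorithms of \cite{FPS}, and often smaller ones.

Rounding an approximate quotient is an old device, familiar from Barrett's
modular reduction~\cite{Barrett} and from Babai's round-off procedure for
lattices~\cite{Babai}. Closer to our setting, symbolic covers of algebraic
dynamical systems are built by multiplying a sequence of fractional parts by
$F$, which gives bounded integer digits; see \cite[Section~4]{Schmidt} and
\cite[Lemma~4.1]{LS2}. What we add is the observation that a finitely
supported approximate inverse of $F$ makes this construction local, and that
the error so committed costs no extra digit. We have not found this argument,
or the above use of $\beta^n+\beta^{-n}$, in the literature.

Section~\ref{prel} fixes the notation, and Section~\ref{algo} presents the
algorithm. Part (B) is deduced, with a reduced alphabet, in
Section~\ref{reduc}. Section~\ref{dom} contains part (A) and the main result,
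Theorem~\ref{main}; it does not depend on Section~\ref{reduc}. The last
section treats the Golden Mean. No outside result is used, apart from a lower
bound quoted in Remark~\ref{minimal} to discuss optimality.

\section{Preliminaries}\label{prel}

We identify a finite string of digits $(z_i)$ with the Laurent polynomial
$z=\sum z_iX^i$, so that the number it represents is $z(\beta)$. For a
Laurent polynomial $P=\sum p_iX^i$, put $\|P\|_1=\sum|p_i|$ and
$\|P\|_\infty=\max|p_i|$. The triangle inequality gives
\begin{equation}\label{norms}
\|PQ\|_\infty\le\|P\|_1\|Q\|_\infty
\qquad\text{and}\qquad
\|PQ\|_1\le\|P\|_1\|Q\|_1 .
\end{equation}
For real $\xi$ we write $\round(\xi)=\lfloor\xi+\frac12\rfloor$. The
\emph{minimal polynomial} of an algebraic number is always normalized to have
coprime integer coefficients and a positive leading coefficient.

\begin{definition}
Let $\A$ be a finite set of integers containing $0$. A \emph{parallel
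addition} on $\A$ in base $\beta$ is given by integers $h,k\ge0$ and a map
$\Phi:(\A+\A)^{h+k+1}\to\A$ with $\Phi(0,\ldots,0)=0$, such that for every
finite string $z$ over $\A+\A$ the string
$$w_i=\Phi(z_{i+h},\ldots,z_{i-k}),\qquad i\in\Z,$$
satisfies $w(\beta)=z(\beta)$. The addition is then called
\emph{$(h+k+1)$-local}, with \emph{memory} $k$ and \emph{anticipation} $h$.
\end{definition}

All the digits $w_i$ can be computed simultaneously, in a time independent of
the length of $z$.

\begin{definition}
Let $S=\sum b_iX^i\in\Z[X,X^{-1}]$ vanish at $\beta$, and write $B=b_0$ and
$M=\sum_{i\ne0}|b_i|$. For $t\ge1$, we call $S$ a \emph{$t$-polynomial} for
$\beta$ if $B>tM$. A $1$-polynomial is \emph{weak} and a $2$-polynomial is
\emph{strong}. The base is \emph{WRZ}, respectively \emph{SRZ}, if it has a
weak, respectively strong, polynomial.
\end{definition}

The abbreviations, taken from \cite{FPS}, stand for weak and strong
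representation of zero. Multiplication by $\pm X^j$ passes between
$t$-polynomials and ordinary integer polynomials with a dominant coefficient
in any position.

\section{Parallel algorithm}\label{algo}

Let $F=\sum f_jX^j\in\Z[X,X^{-1}]$ vanish at $\beta$. Subtracting a multiple
$Fq$ from a string $z$ does not change its value, and the remainder is small
when $q$ is close to $z/F$. We therefore choose
$U=\sum u_jX^j\in\Q[X,X^{-1}]$ with $FU$ close to $1$, and round the
coefficients of $Uz$.

\bigskip\hrule\medskip
\noindent{\bf Algorithm R}: Addition by rounding, with parameters $F$ and $U$.
\medskip\hrule\medskip
\noindent{\sl Input}: finite strings $x$ and $y$ over $\A_a$.\\
{\sl Output}: a finite string $w$ over $\A_a$ with
$w(\beta)=x(\beta)+y(\beta)$.

\medskip
\noindent\texttt{for each $i$ in parallel do}\\
0.\qquad $z_i:=x_i+y_i$\\
1.\qquad $q_i:=\round\bigl(\sum_j u_jz_{i-j}\bigr)$\\
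2.\qquad $w_i:=z_i-\sum_j f_jq_{i-j}$
\medskip\hrule\bigskip

\begin{thm}\label{R}
Let $F\in\Z[X,X^{-1}]$ and $U\in\Q[X,X^{-1}]$ satisfy
$$F(\beta)=0,\qquad \|F\|_1\le 2a+1,\qquad \|1-FU\|_1<\tfrac1{4a}.$$
Then Algorithm~R is a parallel addition on $\A_a$ in base $\beta$.
\end{thm}

\begin{proof}
Each $w_i$ is computed from a fixed window of $z$, by a rule independent of
$i$. As $\round(0)=0$, both $q$ and $w=z-Fq$ are Laurent polynomials with
integer coefficients, and $w(\beta)=z(\beta)$. To bound the digits, write
\begin{equation}\label{key}
w=(1-FU)\,z+F\,(Uz-q).
\end{equation}
Here $\|z\|_\infty\le2a$ and $\|Uz-q\|_\infty\le\frac12$, so \eqref{norms}
gives
$$\|w\|_\infty<\tfrac12+\tfrac{2a+1}2=a+1 .$$
Being integers, the digits $w_i$ lie in $\A_a$.
\end{proof}

\begin{coro}\label{window}
In Theorem~\ref{R}, let $k$ and $-h$ be the highest and the lowest exponent
occurring in $FU$. Then the addition is $(h+k+1)$-local, with memory $k$ and
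anticipation $h$.
\end{coro}

\begin{proof}
The constant term of $FU$ is non-zero, so $h,k\ge0$. Apart from $z_i$, the
digit $w_i$ involves only digits $z_{i-j}$ where $j$ is an exponent of $F$
plus an exponent of $U$. Every such $j$ lies between $-h$ and $k$.
\end{proof}

\section{Reduction of the alphabet}\label{reduc}

For a weak polynomial, a suitable $U$ is a finite geometric sum.

\begin{thm}\label{weak}
Let $S$ be a weak polynomial for $\beta$, with parameters $B$ and $M$. Then
parallel addition is possible on $\A_a$ whenever $2a+1\ge B+M$. In particular
it is possible for $a=a_{\rm II}$ and, if $S$ is strong, for $a=a_{\rm I}$.
\end{thm}

\begin{proof}
We have $\|S\|_1=B+M$. Put $E=1-S/B$ and $U=(1+E+\cdots+E^{m-1})/B$. Then
$\|1-SU\|_1=\|E^m\|_1\le(M/B)^m$, which is less than $\frac1{4a}$ for large
$m$. So Theorem~\ref{R} applies with $F=S$. Both values in \eqref{old}
satisfy $2a+1\ge B+2M$.
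\end{proof}

This proves (B). The least admissible value $a=\lfloor\frac{B+M}2\rfloor$ is
strictly smaller than $a_{\rm II}$ as soon as $M\ge2$.

\begin{remark}\label{free}
Algorithms I and II of \cite{FPS} have a feature which Algorithm~R lacks:
each carry is read off from a single current digit. Their windows may also be
shorter. Nothing below depends on them, but for completeness we condense the
two correctness proofs of \cite{FPS} into one inequality.

Put $a'=\lceil\frac{B-1}2\rceil=\lfloor\frac B2\rfloor$ and fix an integer
$c\ge1$. A \emph{pass} replaces $z$ by $z-Sq$, where $q_i$ is an element of
$\{-c,\ldots,c\}$ nearest to $z_i/B$. It preserves the value, and its window
is the range of exponents of $S$. The integer $|z_i-Bq_i|$ is at most $a'$ if
$|z_i|\le cB$, and equals $|z_i|-cB$ otherwise. Hence
\begin{equation}\label{pass}
\|z-Sq\|_\infty\le\max\{a',\,\|z\|_\infty-cB\}+cM .
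\end{equation}
\begin{itemize}
\item Algorithm I is one pass with $c=\lceil\frac{B-1}{2(B-2M)}\rceil$. The
integer $c(B-2M)$ is at least $\frac{B-1}2$, hence at least $a'$. Thus
$2a_{\rm I}-cB=2a'-c(B-2M)\le a'$, and \eqref{pass} bounds the output digits
by $a'+cM=a_{\rm I}$.
\item Algorithm II makes $\lceil a_{\rm II}/(B-M)\rceil$ passes with $c=1$,
ties being resolved towards $0$. By \eqref{pass}, each pass turns a bound $K$
on the digits into $\max\{a_{\rm II},\,K-(B-M)\}$. So the initial bound
$2a_{\rm II}$ ends as $a_{\rm II}$.
\end{itemize}
\end{remark}

\section{Polynomials with a dominant coefficient}\label{dom}

If $\gamma\ne0$ lies off the unit circle, on either side of it, then
$|\gamma^n+\gamma^{-n}|$ tends to infinity. This is all we need to know about
the conjugates of the base.

\begin{prop}\label{dominant}
Let $\beta$ be an algebraic number with $|\beta|>1$ and with no conjugate of
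modulus $1$. Then $\beta$ has a $t$-polynomial for every $t\ge1$.
\end{prop}

\begin{proof}
Let $\beta_1,\ldots,\beta_d$ be the conjugates of $\beta$. For $n\ge d$, write
the inverse of the non-zero element $\beta^n+\beta^{-n}$ of $\Q(\beta)$ as
$R_n(\beta)$, with $R_n\in\Q[X]$ of degree less than $d$. Conjugating, we get
$$R_n(\beta_j)=\frac1{\beta_j^n+\beta_j^{-n}}\longrightarrow0
\qquad(n\to\infty),\qquad j=1,\ldots,d.$$
By Lagrange interpolation, the coefficients of $R_n$ are fixed linear
combinations of these $d$ values, so $\|R_n\|_1\to0$. Choose $n$ with
$\|R_n\|_1<\frac1{2t}$ and a positive integer $B$ with $BR_n\in\Z[X]$. Then
$$S=B-(X^n+X^{-n})\,BR_n$$
has integer coefficients and vanishes at $\beta$. Its constant term is $B$,
because $\deg R_n<n$, and $M\le2B\|R_n\|_1<B/t$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\beta$ be an algebraic number with $|\beta|>1$ and minimal polynomial
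$G$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] no conjugate of $\beta$ has modulus $1$;
\item[\rm(ii)] $\beta$ has a $t$-polynomial for every $t\ge1$;
\item[\rm(iii)] $\beta$ is SRZ;
\item[\rm(iv)] $\beta$ is WRZ.
\end{itemize}
When they hold, parallel addition in base $\beta$ is possible on every
alphabet $\A_a$ with $2a+1\ge\|G\|_1$.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{dominant}, and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is trivial. For
(iv)$\Rightarrow$(i), a weak polynomial vanishes at every conjugate $\gamma$
of $\beta$, and $|\gamma|=1$ would give
$B=\bigl|\sum_{i\ne0}b_i\gamma^i\bigr|\le M$, a contradiction.

Finally, let $S$ be a $4a$-polynomial for $\beta$. Since $S(\beta)=0$, the
quotient $U=S/(BG)$ belongs to $\Q[X,X^{-1}]$, and
$\|1-GU\|_1=M/B<\frac1{4a}$. So Theorem~\ref{R} applies with $F=G$.
\end{proof}

The step (iv)$\Rightarrow$(i) is the same as in \cite{FPS}, where it is
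credited to P.~Burcsi. The whole construction is effective and uses only
rational arithmetic, since $R_n$ is the inverse of $X^n+X^{-n}$ modulo $G$.
Note also that ${\rm Fin}_{\A_a}(\beta)$, being closed under addition and
containing all $\pm\beta^i$, is the ring $\Z[\beta,\beta^{-1}]$.

\begin{example}
The table compares Theorem~\ref{main} with the best values of $a$ obtained
from Algorithms I and II in the examples of \cite{FPS}.
$$
\begin{array}{c|c|c|c}
\beta & G & \text{Algorithms I, II} & \text{Theorem~\ref{main}}\\ \hline
2 & X-2 & 2 & 1\\
10 & X-10 & 6 & 5\\
7/2 & 2X-7 & 5 & 4\\
-1+i & X^2+2X+2 & 3 & 2\\
(1+\sqrt5)/2 & X^2-X-1 & 3 & 1
\end{array}
$$
The alphabets in the last column were already known, through algorithms
designed for the particular base or family of bases \cite{CR,FPS,FPS2}.
\end{example}

\begin{remark}\label{minimal}
If symmetry is not required, then under (i) an alphabet of exactly
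$L=\|G\|_1$ consecutive integers suffices. For odd $L$ this is
Theorem~\ref{main}. For $L=2a$, the integer $G(1)$ is even and non-zero, so
$\delta=1/(2G(1))$ satisfies $\round(-\delta)=0$. Keep $F=G$ and $U$ as in the
proof above, and use the carries $q_i=\round((Uz)_i-\delta)$, of which only
finitely many are non-zero. For every $i\in\Z$, the number $(Uz-q)_i$ is
within $\frac12$ of $\delta$. So every coefficient of $G(Uz-q)$ is within $a$
of $\delta G(1)=\frac12$. Now \eqref{key} gives $|w_i-\frac12|<a+\frac12$,
that is, $w_i\in\{-a+1,\ldots,a\}$.

The following lower bound is proved in \cite{FPS2}. If $\beta$ is an
algebraic integer with $|\beta|>1$, then an alphabet of consecutive integers
which contains $0$ and $1$ and allows parallel addition has at least $|G(1)|$
elements, and at least $|G(1)|+2$ if $\beta$ is real and greater than $1$.
Hence, for algebraic integers satisfying (i), the cardinality $L$ is the least
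possible in two cases: when $G$ has no negative coefficient, and when
$\beta>1$ and only the leading coefficient of $G$ is positive. For instance,
for the Tribonacci base, where $G=X^3-X^2-X-1$, the alphabet $\{-1,0,1,2\}$
allows parallel addition and is minimal.
\end{remark}

\section{The Golden Mean}\label{golden}

Let $\beta=\frac{1+\sqrt5}2$. Theorem~\ref{main} already provides parallel
addition on $\{-1,0,1\}$, and we now make it explicit with a short window.
Since $\beta^4+\beta^{-4}=7$, the construction of
Proposition~\ref{dominant} with $n=4$ returns the strong polynomial used in
\cite{FPS}. It factors as
$$
7-X^4-X^{-4}=
\underbrace{(-X+1+X^{-1})}_{F}\,
\underbrace{(X^3+X^2+2X+3-2X^{-1}+X^{-2}-X^{-3})}_{7U},
$$
and $F(\beta)=0$. With these parameters Algorithm~R reads as follows.

\bigskip\hrule\medskip
\noindent{\bf Algorithm G}: Addition by rounding in base
$\beta=\frac{1+\sqrt5}2$.
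\medskip\hrule\medskip
\noindent{\sl Input}: finite strings $x$ and $y$ over $\{-1,0,1\}$.\\
{\sl Output}: a finite string $w$ over $\{-1,0,1\}$ with
$w(\beta)=x(\beta)+y(\beta)$.

\medskip
\noindent\texttt{for each $i$ in parallel do}\\
0.\qquad $z_i:=x_i+y_i$\\
1.\qquad $q_i:=\round\bigl(\frac17(z_{i-3}+z_{i-2}+2z_{i-1}+3z_i
          -2z_{i+1}+z_{i+2}-z_{i+3})\bigr)$\\
2.\qquad $w_i:=z_i+q_{i-1}-q_i-q_{i+1}$
\medskip\hrule\bigskip

\begin{thm}
Algorithm~G is a parallel addition on $\{-1,0,1\}$ in base
$\frac{1+\sqrt5}2$. It is $9$-local, with memory $4$ and anticipation $4$.
\end{thm}

\begin{proof}
As before, $w=z-Fq$ is a finite integer string with $w(\beta)=z(\beta)$, and
$w_i$ depends only on $z_{i+4},\ldots,z_{i-4}$. The coefficients of $Uz$ are
multiples of $\frac17$, so the rounding errors are at most $\frac37$. Since
$\|1-FU\|_1=\frac27$ and $\|F\|_1=3$, identity \eqref{key} gives
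\[
\|w\|_\infty\le\tfrac27\cdot2+3\cdot\tfrac37=\tfrac{13}7<2 .\qedhere
\]
\end{proof}

\begin{example}
To compute $1+1$ we start from $z=2$. The non-zero carries are $q_1=q_0=1$
and $q_{-1}=-1$, and the output is $w=X^2-1+X^{-2}$. Indeed
$\beta^2-1+\beta^{-2}=2$.
\end{example}

\end{document}
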